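\documentclass[12pt]{report}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fr}{\mathfrak}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Homogeneous K\"ahler manifolds with discrete isotropy:\\
a general criterion and the classification up to codimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}
Let $G=S\ltimes R$ be a Levi decomposition of a simply connected complex Lie group, let $\Gamma$ be a discrete subgroup, and put $X:=G/\Gamma$. We prove that if $X$ is K\"ahler, then $\Gamma$ acts properly on $S\backslash G\cong\C^n$ and preserves a K\"ahler current there. The converse holds if no simple factor of $S$ is normal in $G$, and a variant of this criterion covers every $G$. In particular, the codimension $d_X$ of the top non--vanishing $\Z_2$--homology group of a K\"ahler quotient is at least $\dim S$. We classify the K\"ahler quotients up to finite coverings when $d_X\le 5$, when $d_X=\dim S$, and when $S$ is normal.

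\chapter{Introduction}

Borel and Remmert \cite{BR62} determined the compact homogeneous complex manifolds that admit a K\"ahler metric. For non--compact $G/H$, with $G$ a complex Lie group and the metric not required to be invariant, the known answers depend on the type of $G$. Berteloot and Oeljeklaus \cite{BO88} settled the semisimple case, and Gilligan, Miebach and Oeljeklaus \cite{GMO11} the reductive case. Nilpotent and solvable groups were studied in \cite{OR87}, \cite{OR88} and \cite{GO08}.

\medskip
For general mixed groups the literature provides obstructions. If $G/\Gamma$ is K\"ahler and $\Gamma$ is discrete, then the orbits of a Levi subgroup are closed and have finite isotropy; see \cite{BO88}, \cite{Gil05} and \cite{GMO11}. The last paper points out that this excludes those free subgroups of $SL(2,\R)\ltimes\R^3$ considered by Margulis that do not act properly on $\R^3$.

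\medskip
Instead of restricting the group one can restrict the topology, by means of
\[
 d_X\;:=\;\min\{\,r \mid H_{\dim_\R X-r}(X,\Z_2)\neq 0\,\}.
\]
Ahmadi \cite{Ahm13} proved that if $X=G/\Gamma$ is K\"ahler and $d_X\le2$, then $G$ is solvable and a finite covering of $X$ is the product of a Cousin group with $\{e\}$, $\C$, $\C^*$ or $(\C^*)^2$. Ahmadi and Gilligan \cite{AG15} treated arbitrary isotropy under the same bound.

\medskip
We keep the isotropy discrete and go beyond this bound. Passing to the universal covering group, we always assume that $G$ is connected and simply connected. Fix a Levi decomposition $G=S\ltimes R$ and put
\[
 X:=G/\Gamma,\qquad Y:=S\backslash G\cong R\cong\C^n .
\]
The group $\Gamma$ acts on $Y$ from the right. A \emph{K\"ahler current} is a closed positive $(1,1)$--current that locally dominates a positive definite Hermitian form. Our first result has no hypothesis on $\Gamma$ or $d_X$.

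\begin{theorem}\label{A}
Let $\Gamma$ be a discrete subgroup of $G$.
\begin{enumerate}
\item[(a)] If $X$ is K\"ahler, then $\Gamma$ acts properly on $Y$ and preserves a K\"ahler current on $Y$. Moreover $d_X\ge\dim_\C S$, with equality if and only if $Y/\Gamma$ is compact.
\item[(b)] Suppose no simple factor of $S$ is normal in $G$. Then $X$ is K\"ahler if and only if $\Gamma$ preserves a K\"ahler current on $Y$. For arbitrary $G$ the same holds with $Y\times V$ in place of $Y$, where $V$ is any faithful representation of $S=G/R$.
\end{enumerate}
\end{theorem}

Since a non--trivial $S$ has dimension at least three, (a) contains the solvability statement of \cite{Ahm13}. The second result extends the classification. It refers to an explicit family of manifolds, the \emph{models} of Definition \ref{models}. The \emph{elementary} models are the manifolds
\[
 \C^a\times(N^\C\times\C^k)/\Lambda ,
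\]
where $N$ is a simply connected nilpotent real Lie group, $N^\C$ is its complexification, and $\Lambda$ is a lattice in $N\times\C^k$.

\begin{theorem}\label{B}
Suppose that $d_X\le5$, or that $d_X\le\dim_\C S$, or that $S$ is normal in $G$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is K\"ahler.
\item[(ii)] A subgroup of finite index in $\Gamma$ acts properly and freely on $Y$ with K\"ahler quotient.
\item[(iii)] A subgroup of finite index in $\Gamma$ acts properly and freely on $Y$, and the quotient is a model $M$.
\end{enumerate}
In this case a finite covering of $X$ is a flat principal $S$--bundle over $M$, and $d_X=\dim_\C S+d_M$. The model can be taken to be elementary unless $S=SL(2,\C)$ is not normal and $d_X\in\{4,5\}$. In that case it has at most one non--elementary block, which is $(F_2)$, $(F_3)$ or $(P)$. Each of these occurs.
\end{theorem}

The list for $d_X\le5$ is written out in Remark \ref{list}. We do not know whether (i) and (ii) are equivalent without any hypothesis; see chapter \ref{future}.

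\medskip
Chapter \ref{background} contains the results we quote and the construction of the models. Chapter \ref{tools} collects some tools. The two theorems are proved in chapter \ref{main}.

\chapter{Background}\label{background}

We write $m:=\dim_\C S$ and $n:=\dim_\C R$. We let $K$ be a maximal compact subgroup of $S$, and $p:G\to Y$ and $\pi:G\to S$ the projections. A group has a property \emph{virtually} if a subgroup of finite index has it. A manifold is K\"ahler if and only if a finite covering of it is, since K\"ahler forms can be pulled back and pushed forward.

\section{Lie groups}\label{hull}

We use the algebraic hull of $G$ (Malcev's splitting; see \cite{HM64}). It is a connected linear algebraic group
\[
 G_a\;=\;A\ltimes G\;=\;L\ltimes U_a,\qquad L:=A\times S,
\]
where $A$ is an algebraic torus and $U_a$ is the unipotent radical. To obtain $A$, take a Cartan subalgebra $\fr h$ of the centralizer of $\fr s$ in $\fr r$, and then the smallest algebraic group of automorphisms of $\fr g$ whose Lie algebra contains the semisimple parts of $\ad\fr h$. We have
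\[
 G_a/\Gamma\cong A\times X,\qquad Y=L\backslash G_a\cong U_a .
\]
Conjugating $\Gamma$ in $G_a$ changes neither $X$ nor the action on $Y$, up to isomorphism.

From \cite{Rag72} we use the following facts.
\begin{itemize}
\item (Malcev) A discrete subgroup of a simply connected nilpotent Lie group is finitely generated and is a cocompact lattice in a unique connected subgroup $N$. Its homomorphisms to unipotent groups extend to $N$.
\item (Auslander) The identity component of the closure of $\pi(\Gamma)$ in $S$ is solvable.
\item (Selberg) Finitely generated complex linear groups are virtually torsion free.
\end{itemize}

\section{K\"ahler manifolds}

\begin{theorem}[\cite{OR88}]\label{OR}
A K\"ahler homogeneous space of a connected solvable complex Lie group has virtually nilpotent fundamental group.
\end{theorem}

\begin{theorem}[\cite{Loe85}]\label{Loeb}
If $N$ is a simply connected nilpotent real Lie group, then $N^\C$ has a smooth strictly plurisubharmonic function that is invariant under right translation by $N$.
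\end{theorem}

\begin{theorem}[H\"ormander, Demailly \cite{Dem82}]\label{L2}
Let $\omega$ be a K\"ahler form on a Stein manifold of dimension $\nu$, and let $\varphi$ be plurisubharmonic with $\ddb\varphi\ge\omega$. Then every $\bar\partial$--closed $(\nu,1)$--form in $L^2(e^{-\varphi})$ is $\bar\partial$ of a $(\nu,0)$--form in $L^2(e^{-\varphi})$.
\end{theorem}

\begin{theorem}\label{Camp}
\begin{enumerate}
\item \cite{DP04} A compact complex manifold with a K\"ahler current has a K\"ahler modification.
\item \cite[\S\S7--8]{Cam04} If a compact K\"ahler manifold admits a generically submersive meromorphic map from $\C^n$, then every complex linear representation of its fundamental group has virtually Abelian image.
\end{enumerate}
\end{theorem}

\section{The models}\label{modelsec}

\begin{definition}\label{models}
A \emph{block} is one of the following free and proper actions of a simply connected nilpotent real Lie group $N$ on a complex affine space $W$. We record $d:=\dim_\R W-\dim N$.
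\begin{enumerate}
\item[$(E_1)$] $N=\C$ acts on $W=\C$ by translations; $d=0$.
\item[$(E_2)$] $N=\{e\}$ and $W=\C$; $d=2$.
\item[$(E_3)$] An arbitrary $N$ acts on $W=N^\C$ by right translations; $d=\dim N$.
\item[$(F_k)$] For $k\ge2$, the space $W$ consists of the complex polynomials $q(s)=is^k+c_{k-1}s^{k-1}+\dots+c_0$. The group $N$ consists of the maps $q(s)\mapsto q(s+t)+b(s)$, where $t\in\R$ and $b$ is a real polynomial of degree less than $k$; $d=k-1$.
\item[$(P)$] $W=\C^3$, and $N$ consists of the maps
\[
 (z_1,z_2,z_3)\mapsto(z_1+\alpha,\;z_2+\beta,\;z_3+z_1\re\beta+\delta)
\]
with $\alpha,\delta\in\R$ and $\beta\in\C$; $d=2$.
\end{enumerate}
A \emph{model} is a quotient $M=W/\Lambda$, where $(W,N)$ is a finite product of blocks and $\Lambda$ is any lattice in $N$. It is \emph{elementary} if only $(E_1)$, $(E_2)$ and $(E_3)$ occur.
\end{definition}

Since $M$ is homotopy equivalent to $N/\Lambda$, the number $d_M$ is the sum of the numbers $d$ of the blocks.

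In $(F_k)$ and $(P)$ the group $N^\C$ acts transitively with one dimensional isotropy. Such an action is determined by $\fr n$ and a vector $\xi$ spanning an isotropy algebra. Using the points $is^k$ and $0$ one finds, in suitable bases:
\begin{equation}\label{table}
\begin{array}{llll}
 (F_2): & \dim\fr n=3, & [e_1,e_2]=e_3, & \xi=e_1+ie_2;\\
 (F_3): & \dim\fr n=4, & [e_1,e_2]=e_3,\ [e_1,e_3]=e_4, & \xi=e_1+ie_2;\\
 (P):   & \dim\fr n=4, & [e_1,e_2]=e_3, & \xi=e_1+ie_4.
\end{array}
\end{equation}

\begin{lemma}\label{modelK}
Every block has an $N$--invariant K\"ahler form. Hence every model is K\"ahler.
\end{lemma}

\begin{proof}
This is clear for $(E_1)$ and $(E_2)$, and it is Theorem \ref{Loeb} for $(E_3)$.

For $(F_k)$ let $u:=\im q$, a monic real polynomial of degree $k$, and let $\widetilde u(s):=\int_0^su$. Put
\[
 \Phi:=\int_\R e^{-u(s)}\,ds\quad(k\text{ even}),\qquad
 \Phi:=\log\int_\R e^{-\widetilde u(s)}\,ds\quad(k\text{ odd}).
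\]
The second derivative of $\Phi$ in a direction $v\ne0$ is $\int v^2e^{-u}$ in the first case. In the second case it is the variance of the non--constant polynomial $\widetilde v$ for the probability measure proportional to $e^{-\widetilde u}ds$. Both are positive, so $\Phi$ is strictly plurisubharmonic on $W$. Adding $b$ to $q$ does not change $\Phi$. The shift by $t$ preserves $\Phi$ if $k$ is even, and adds the pluriharmonic function $\widetilde u(t)$ if $k$ is odd. So $\ddb\Phi$ is invariant.

For $(P)$ the function $\varrho:=\im z_3-\im z_1\re z_2$ is invariant. Its Levi form is at most $\frac14(|dz_1|^2+|dz_2|^2)$ in absolute value. The function $\sqrt{1+t^2}$ has derivative of modulus less than one and positive second derivative. Hence $\ddb\bigl(|z_1|^2+|z_2|^2+\sqrt{1+\varrho^2}\bigr)$ is an invariant K\"ahler form.
\end{proof}

\chapter{Basic Tools}\label{tools}

\section{The invariant $d_X$}

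\begin{lemma}\label{dX}
\begin{enumerate}
\item If $\Gamma$ acts properly on $Y$, then $d_X\ge m$, with equality if and only if $Y/\Gamma$ is compact.
\item If $\Gamma$ is virtually isomorphic to a lattice in a simply connected nilpotent Lie group of dimension $h$, then $d_X=m+2n-h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The hypothesis says that $S\times\Gamma$ acts properly on $G$, so $S$ acts properly on $X$. By Abels' global slice theorem \cite{Abe74}, $X\cong S\times_KX_0\cong\R^m\times X_0$ for a $K$--manifold $X_0$. Thus $d_X=m+d_{X_0}$. Now $d_{X_0}=0$ means that $X_0$ is compact, and $K\backslash X_0=Y/\Gamma$.

(2) We may take the lattice $\Gamma_1$ to be normal in $\Gamma$, with finite quotient $F$. Up to homotopy $G/\Gamma_1$ fibers over a compact nilmanifold of dimension $h$ with fiber $G\simeq K$. So its top $\Z_2$--homology group is $\Z_2$, in degree $j=h+m$.

Lift a triangulation of $X$. The chain complex of $G/\Gamma_1$ is then a bounded complex of free $\Z_2[F]$--modules, and these are injective. So it is the sum of a contractible complex and a complex of projective modules in degrees at most $j$. For projective modules, coinvariants and invariants are naturally isomorphic. Therefore $H_i(X,\Z_2)=0$ for $i>j$, and $H_j(X,\Z_2)=(\Z_2)^F=\Z_2$.
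\end{proof}

\section{Maps into Hilbert spaces}

\begin{lemma}\label{mero}
Let $F\not\equiv0$ be a holomorphic section of $\mathcal L\otimes\mathcal E$ on a connected complex manifold $Z$, where $\mathcal L$ is a line bundle and $\mathcal E$ is a Hilbert space. Over every relatively compact open subset of $Z$ there is a smooth proper modification $\mu$ such that $[F]\circ\mu$ extends to a holomorphic map into $\mathbb P(\mathcal E)$.
\end{lemma}

\begin{proof}
The scalar sections $\lambda\circ F$, $\lambda\in\mathcal E^*$, generate a coherent ideal sheaf. By Hironaka's theorem we may choose $\mu$ so that its pullback is invertible, with local generator $f$. Every scalar component of $(F\circ\mu)/f$ extends holomorphically across $\{f=0\}$. By the uniform boundedness principle this vector valued function is locally bounded, so it extends too. The extension has no zeros, because its components generate the unit ideal.
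\end{proof}

\section{Flat bundles}

If $\Gamma$ acts properly and freely on $Y$, then $X\to Y/\Gamma$ is a flat principal $S$--bundle. Indeed, $\gamma$ acts on $G\cong S\times Y$ by $(s,y)\mapsto(s\pi(\gamma),y\gamma)$. The last step of the next proof is Blanchard's classical argument; compare \cite[Theorem 5.1]{GMO11}.

\begin{lemma}\label{flat}
A flat principal $S$--bundle over an elementary model is K\"ahler.
\end{lemma}

\begin{proof}
The bundle embeds into a flat vector bundle, given by a representation $\rho:\Lambda\to GL(V)$. Here $\Lambda$ is a lattice in $N_1\times\C^k$, and we may ignore the factor $\C^a$.

Passing to finite index, we may assume that the Zariski closure of $\rho(\Lambda)$ is connected, and so is the product of a torus and a unipotent group. The unipotent component of $\rho$ extends to $N_1\times\C^k$. Modulo torsion, $\Lambda/[\Lambda,\Lambda]$ is a lattice in the Abelianization of $N_1\times\C^k$. So the torus component also extends, after passing to finite index again. We then extend $\rho$ to $N_1^\C\times\C^k$, holomorphically in the first factor.

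Replace the fiber coordinate $v$ over $(u,z)\in N_1^\C\times\C^k$ by $\rho(u)v$. The action of $\Lambda$ becomes the restriction of the product of two actions: that of $N_1$ on $N_1^\C$, and that of $\C^k$ on $\C^k\times V$ by $(z,v)\mapsto(z+c,\rho(c)^{-1}v)$. The first preserves a K\"ahler form by Theorem \ref{Loeb}. The second extends to a cocompact action on $\C^k\times\mathbb P(\C\oplus V)$. There the form $\ddb\log(|v_0|^2+|\rho(z)v|^2)$ is invariant and positive on the projective spaces. Adding a large multiple of $\ddb|z|^2$ gives an invariant K\"ahler form.
\end{proof}

\section{Currents invariant under a nilpotent group}

Let $N$ be a simply connected nilpotent real Lie group. Suppose $N^\C$ acts holomorphically on a connected manifold $W$, and $N$ acts freely. Write $\fr q_y\subset\fr n^\C$ for the isotropy algebra at $y$. Freeness gives $\fr q_y\cap\bar{\fr q}_y=0$.

We call a real $2$--cocycle $\sigma$ on $\fr n$ \emph{adapted} to a subalgebra $\fr q\subset\fr n^\C$ if
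\[
 \sigma(\fr q,\fr q)=0\qquad\text{and}\qquad\sigma(\re\xi,\im\xi)>0\quad\text{for }0\neq\xi\in\fr q .
\]

\begin{lemma}\label{cocycle}
Suppose a lattice in $N$ preserves a K\"ahler current on $W$. Then for almost every $y$ there is a cocycle $\sigma_y$ adapted to $\fr q_y$, and these can be chosen so that $\sigma_y(\xi,\eta)$ is independent of $y$ whenever $\xi,\eta\in\fr n$ commute.
\end{lemma}

\begin{proof}
Averaging over the compact quotient of $N$ gives an $N$--invariant K\"ahler current $\Theta$. Identify elements of $\fr n$ with vector fields. Cartan's formula gives $d(\Theta(\xi,\eta))=-\iota_{[\xi,\eta]}\Theta$. Hence the measure $\Theta(\xi,\eta)$ is a constant function if $[\xi,\eta]=0$. Evaluating the same formula on a third field and using invariance, we see that these measures satisfy the cocycle identity.

Let $\sigma_y(\xi,\eta)$ be the density at $y$ of the absolutely continuous part of $\Theta(\xi,\eta)$. For almost every $y$ this is a cocycle, induced by a positive definite $(1,1)$--form on $T_yW$. If $\xi_1+i\xi_2\in\fr q_y$, then $\xi_2=J\xi_1$ at $y$. So $\sigma_y$ is adapted.
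\end{proof}

For $\fr q=\fr k$ the next lemma is essentially the condition found by Oeljeklaus and Richthofer \cite{OR87} for K\"ahler nilmanifolds.

\begin{lemma}\label{split}
Let $\sigma$ be adapted to $\fr q$, and let $\fr k\subset\fr q$ be an ideal of $\fr n^\C$. Then $\fr n=\fr n_1\oplus\fr m$ is a direct sum of ideals, where $\fr m$ is central, $\fr m^\C=\fr k\oplus\bar{\fr k}$, and $\fr q=\fr q_1\oplus\fr k$ with $\fr q_1\subset\fr n_1^\C$. Thus the action of $N$ on $\exp(\fr q)\backslash N^\C$ is the product of blocks $(E_1)$ with the action of $N_1$ on $\exp(\fr q_1)\backslash N_1^\C$.
\end{lemma}

\begin{proof}
The Hermitian form $i\sigma(\xi,\bar\eta)$ is definite on $\fr k$. The ideals $\fr k$ and $\bar{\fr k}$ meet trivially, so they commute. For $x\in\fr n$ and $\xi,\eta\in\fr k$ the cocycle identity therefore reads
\[
 \sigma([x,\xi],\bar\eta)+\sigma(\xi,[x,\bar\eta])=0 .
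\]
So $\ad x$ is skew--Hermitian on $\fr k$. Being nilpotent, it vanishes there. Hence $\fr m:=\fr n\cap(\fr k+\bar{\fr k})$ is central, and the cocycle identity gives $\sigma([\fr n,\fr n],\fr m)=0$. Since $\sigma$ is non--degenerate on $\fr m$, the space $\fr n_1:=\fr m^\perp$ is a complementary ideal. Finally $\fr k\subset\fr q\subset\fr k^\perp=\fr n_1^\C\oplus\fr k$.
\end{proof}

\chapter{Main Results}\label{main}

Section \ref{criterion} proves Theorem \ref{A}. In section \ref{nilp} we reduce the classification to nilpotent isotropy, and in section \ref{normal} we identify the quotient of $Y$. Section \ref{final} completes the proof of Theorem \ref{B}.

\section{The criterion}\label{criterion}

We map $G$ equivariantly into a projective Hilbert space so that the $S$--orbits become algebraic, and then integrate over these orbits. The use of $K$--finite functions in this subject goes back to Barth and Otte \cite{BO73}. Treating orbit closures as cycles follows Fujiki's construction of quotients of compact K\"ahler manifolds \cite{Fuj78}.

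\begin{proposition}\label{down}
If $X$ is K\"ahler, then $\Gamma$ acts properly on $Y$ and preserves a K\"ahler current.
\end{proposition}

\begin{proof}
\emph{Step 1: Hilbert spaces.}
Average a K\"ahler form of $X$ over $K$ and let $\omega$ be its pullback to $G$. Since $G\cong S\times\C^n$ is Stein with $H^2(G,\R)=0$, we have $\omega=\ddb\phi$, and we may take $\phi$ left $K$--invariant. Since $G$ is simply connected, for each $\gamma\in\Gamma$ there is a holomorphic function $h_\gamma$ with
\[
 \phi(g\gamma)-\phi(g)=2\re h_\gamma(g).
\]
The group $K$ changes $h_\gamma$ only by imaginary constants. These form a homomorphism $K\to i\R$, so $h_\gamma$ is $K$--invariant.

Let $\nu=\dim G$ and let $\Omega$ be a right invariant holomorphic volume form. The measure $|\Omega|^2$ is also left $K$--invariant. For $k>0$ put
\[
 \mathcal H_k:=\Bigl\{f\in\mathcal O(G)\ \Big|\ \int_G|f|^2e^{-k\phi}|\Omega|^2<\infty\Bigr\}.
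\]
The group $K$ acts unitarily on $\mathcal H_k$ by left translations. It commutes with the unitary operators $(T_\gamma f)(g):=f(g\gamma)e^{-kh_\gamma(g)}$.

Fix $g_0\in G$. We claim that for large $k$ the space $\mathcal H_k$ realizes every $1$--jet at $g_0$. Take coordinates $z$ centered at $g_0$ and a cut--off function $0\le\theta\le1$, equal to $1$ near $g_0$ and supported in $|z|<1$. For large $k$ the weight $\varphi=k\phi+(\nu+1)\theta\log|z|^2$ satisfies $\ddb\varphi\ge\omega$. Given an affine function $\ell(z)$, Theorem \ref{L2} yields $u$ with $\bar\partial u=\bar\partial(\theta\ell)$ and $\int|u|^2e^{-\varphi}|\Omega|^2<\infty$. Then $u$ vanishes to order two at $g_0$, and $\theta\ell-u\in\mathcal H_k$ has the $1$--jet of $\ell$.

The $K$--finite vectors are dense in $\mathcal H_k$. Hence a sum $\mathcal H$ of finitely many $K$--isotypic components already realizes every $1$--jet at $g_0$. The closed subspace $\mathcal H$ is preserved by all $T_\gamma$. Let
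\[
 F:G\to\mathcal H^*,\qquad F(g)(f):=f(g).
\]
This map is holomorphic, and $F(g\gamma)=e^{kh_\gamma(g)}F(g)\circ T_\gamma$. So the function $B:=\|F\|^2e^{-k\phi}$ is $\Gamma$--invariant, and so is the semipositive form $\omega_F:=\ddb\log\|F\|^2$ on $\{F\ne0\}$. Near $g_0$ we have $F\ne0$ and $\omega_F>0$.

\medskip
\emph{Step 2: compactifying the orbits.}
For $f\in\mathcal H$ and $r\in R$, the function $s\mapsto f(sr)$ lies in the span of the matrix coefficients of finitely many fixed representations of $S$. Let $c_1,\dots,c_l$ be a basis of this span. Then
\[
 F(sr)=\sum_{j=1}^lc_j(s)F_j(r)
\]
with holomorphic maps $F_j:R\to\mathcal H^*$. Let $\bar S$ be a smooth projective compactification of $S$. The regular functions $c_j$ extend to sections of a line bundle on $\bar S$, so Lemma \ref{mero} applies on $\bar S\times Y$. For each ball $D\subset Y$ we obtain a modification $\widehat Z$ of $\bar S\times D$ on which $[F]$ is holomorphic. The projection $\widehat Z\to D$ is proper. In particular,
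\begin{equation}\label{compact}
 [F]\bigl(p^{-1}(C)\cap\{F\neq0\}\bigr)\ \text{ is relatively compact in }\mathbb P(\mathcal H^*)
\end{equation}
for every compact $C\subset Y$.

\medskip
\emph{Step 3: the current.}
For test forms $\alpha$ of bidegree $(n-1,n-1)$ on $Y$ put
\[
 \Theta_F(\alpha):=\int_{\{F\ne0\}}\omega_F^{\,m+1}\wedge p^*\alpha .
\]
Over $D$ this is the direct image of a smooth closed positive form under the proper map $\widehat Z\to D$. So $\Theta_F$ is a closed positive $(1,1)$--current. The defining formula shows that it is $\Gamma$--invariant. Integrating only over a small product neighborhood of $g_0$, we see that $\Theta_F$ dominates a positive definite form near $p(g_0)$.

Choose countably many points $g_0$ so that these neighborhoods cover $Y$. The sum of the corresponding currents, with sufficiently small positive coefficients, converges to a $\Gamma$--invariant K\"ahler current.

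\medskip
\emph{Step 4: properness.}
If the action is not proper, there are distinct $\gamma_j\in\Gamma$ and points $r_j\to g_0$ in $R$ such that $p(r_j\gamma_j)$ is bounded. Take the map $F$ belonging to $g_0$. Then $B(r_j\gamma_j)=B(r_j)\to B(g_0)>0$. By \eqref{compact}, the unit vectors $\lambda_j:=F(r_j\gamma_j)/\|F(r_j\gamma_j)\|$ have a norm convergent subsequence.

Let $O$ be a relatively compact neighborhood of $g_0$ and let $f\in\mathcal H$. The mean value inequality for $T_{\gamma_j}f$ gives
\[
 |\lambda_j(f)|^2=\frac{|T_{\gamma_j}f(r_j)|^2e^{-k\phi(r_j)}}{B(r_j)}
 \;\le\;c\int_{O\gamma_j}|f|^2e^{-k\phi}|\Omega|^2 ,
\]
with $c$ independent of $j$. The right side tends to zero, because the sets $O\gamma_j$ leave every compact subset of $G$. So $\lambda_j\to0$ weakly, a contradiction.
\end{proof}

\begin{proposition}\label{up}
Suppose no simple factor of $S$ is normal in $G$. If $\Gamma$ preserves a K\"ahler current $\Theta$ on $Y$, then $X$ is K\"ahler.
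\end{proposition}

\begin{proof}
Choose a positive definite Hermitian form $\beta\le\Theta$ on $Y$ and a non--zero test function $\theta\ge0$ on $G$. Let $l_a$ denote left translation by $a$. The convolution
\[
 \omega:=\int_G\theta(a)\,l_a^*p^*\Theta\;da
\]
is a smooth closed $(1,1)$--form on $G$. It is right $\Gamma$--invariant and dominates $\int\theta(a)\,l_a^*p^*\beta\,da$. Suppose $\omega$ vanishes on the tangent vector $g\xi$, where $\xi\in\fr g$. Then $\Ad(ag)\xi\in\fr s$ for all $a$ in an open set, and hence for all $a\in G$. So $\xi$ lies in an ideal of $\fr g$ contained in $\fr s$, and $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (a) follows from Proposition \ref{down} and Lemma \ref{dX}(1). The first assertion of (b) follows from Propositions \ref{down} and \ref{up}. For the second, apply the first to $G_V:=V\rtimes G$. No simple factor of $S$ is normal in $G_V$, and we have $G_V/\Gamma\cong V\times X$ and $S\backslash G_V\cong V\times Y$.
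\end{proof}

\begin{remark}\label{dense}
The current can be taken smooth if $G$ is linear algebraic, $\Gamma$ lies in a unipotent subgroup, and $S\Gamma$ is Zariski dense. Indeed, let $N$ be the Malcev hull of $\Gamma$. After averaging $\omega$ over $N/\Gamma$, the construction gives $N$--invariant currents $\Theta_F$. They are smooth away from the critical values of the maps $\widehat Z\to D$. The group $N^\C$ is transitive on $Y$, because it has a dense orbit and unipotent orbits in affine varieties are closed. So no open piece of an $N$--orbit lies in a proper analytic subset, and the singular support of $\Theta_F$ is empty. The sum in Step 3 can be made to converge in $C^\infty$.
\end{remark}

\section{Reduction to nilpotent isotropy}\label{nilp}

We write $\gamma=\gamma_s\gamma_u$ for the Jordan decomposition in $G_a$.

\begin{lemma}\label{jordan}
Suppose $X$ is K\"ahler and $\Gamma$ is virtually solvable. After passing to finite index and conjugating, the following hold.
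\begin{enumerate}
\item The Zariski closure of $\Gamma$ is $A_\Gamma\times U$, with $A_\Gamma\subset L$ a torus and $U$ unipotent.
\item The map $\gamma\mapsto\gamma_u$ is an isomorphism onto a lattice in a connected real subgroup $N\subset U$ with $\fr u=\fr n+i\fr n$.
\item On the fixed point set $Y_0$ of $A_\Gamma$ in $Y$, each $\gamma$ acts as $\gamma_u$, and $N$ acts properly and freely.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that the Zariski closure $H$ is connected and solvable. The submanifold $H/\Gamma$ of $A\times X$ is K\"ahler, so $\Gamma$ is virtually nilpotent by Theorem \ref{OR}. Thus $H$ is nilpotent, and (1) follows because every torus is conjugate into $L$.

The set $Y_0$ is non--empty, closed and $U$--invariant, and $\gamma$ acts on it as $\gamma_u$. By Proposition \ref{down}, the homomorphism $\gamma\mapsto\gamma_u$ therefore has finite kernel and discrete image. So $\Gamma$ is finitely generated, and we may assume it is torsion free. Malcev's theorem now gives (2). Since the lattice is cocompact, $N$ acts properly on $Y_0$. It acts freely because it has no non--trivial compact subgroup.
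\end{proof}

The commutator estimate at the end of the next proof is in the spirit of Margulis' work on affine actions \cite{Mar83}.

\begin{lemma}\label{solv}
If $S=SL(2,\C)$, $X$ is K\"ahler and $d_X\le5$, then $\Gamma$ is virtually solvable.
\end{lemma}

\begin{proof}
Assume it is not. Then $\pi(\Gamma)$ is Zariski dense in $S$. The identity component of its closure is solvable by Auslander's theorem and is normalized by $\pi(\Gamma)$, so it is trivial. Thus $X$ is a bundle over the real six dimensional manifold $S/\pi(\Gamma)$, with fiber $R/\Gamma_R$, where $\Gamma_R:=\Gamma\cap R$.

Lemma \ref{jordan} applies to $\Gamma_R$, since $G/\Gamma_R$ covers $X$. Let $U\subset U_a$ be the unipotent radical of the Zariski closure of $\Gamma_R$. By Lemma \ref{dX}(2) the homology of the fiber vanishes above some degree $h\le2\dim_\C U$. So that of $X$ vanishes above degree $h+6$, and $2n-h\le d_X\le5$. Therefore $U$ has codimension at most two in $U_a$.

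\medskip
Intersect $\Gamma$ with the identity component of its Zariski closure. A sufficiently high derived subgroup $\Gamma'$ of this intersection has connected perfect Zariski closure $G'$, which maps onto $S$. After conjugation $S$ is a Levi subgroup of $G'$. The group $\pi(\Gamma')$ is discrete and Zariski dense. So there are $a,b\in\Gamma'$ such that $\pi(a)$ and $\pi(b)$ are loxodromic and have no common eigenvector.

The group $\langle a\rangle\Gamma_R$ is solvable, so by Lemma \ref{jordan}(1) a power of $a_s$ centralizes $U$. Now $G'$ normalizes $U$, and $a_s$ is conjugate in $G'$ to an element of infinite order of $S$. Hence $S$ centralizes $U$.

It follows that $V:=[\fr s,\fr u_a]$ is zero or the two dimensional representation of $S$. The $S$--invariants in $\fr u_a$ act on $V$ by nilpotent $S$--endomorphisms, hence trivially. So $\fr e:=V+[V,V]$ is Abelian or a Heisenberg algebra, and $\fr s+\fr e$ is an ideal of $\fr g_a$ with solvable quotient. Thus $\Gamma'\subset S\ltimes E$, where $E:=\exp\fr e$. By Proposition \ref{down}, $\Gamma'$ acts properly on the subset $E$ of $Y$.

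\medskip
Use exponential coordinates $(v,\zeta)\in V\times[V,V]$ on $E$. In $S\ltimes E$ the element $a$ is conjugate to $\pi(a)\exp(c_a)$ with $c_a\in[V,V]$. If $[V,V]=0$, then $a$ has a fixed point, contradicting properness. Otherwise there is a coordinate $\zeta_a=\zeta+f_a(v)$, with $f_a$ continuous, on which $a$ acts by adding $c_a$. The same holds for $b$.

The elements $(g_1,g_2,g_3,g_4):=(a,b,a^{-1},b^{-1})$ act on $V$ by affine maps. Each has the form $(x_1,x_2)\mapsto(\lambda x_1,x_2/\lambda)$ with $|\lambda|>1$ in suitable coordinates. Its $j$th power maps the line $x_2=\alpha x_1+\beta$ to the line $x_2=\lambda^{-2j}\alpha x_1+\lambda^{-j}\beta$. So suppose lines $\ell_j$ converge to a line not parallel to the contracting axis of $g_i$. Then $\ell_jg_i^j$ converges to the expanding axis of $g_i$, and bounded sequences of points on these images have bounded preimages.

The expanding axis of $g_i$ is not parallel to the contracting axis of $g_{i+1}$. Start from the expanding axis of $g_1$, apply this observation four times, and pull back a bounded sequence of points from the last lines. We obtain $v_j\in V$ such that $v_jg_1^j\cdots g_i^j$ is bounded for $0\le i\le4$.

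Put $\gamma_j:=a^jb^ja^{-j}b^{-j}$. The $\zeta$--coordinate of $(v_j,0)\gamma_j$ is
\[
 jc_a+jc_b-jc_a-jc_b+O(1)=O(1).
\]
So both $(v_j,0)$ and $(v_j,0)\gamma_j$ are bounded. The $\gamma_j$ stretch the initial line by factors tending to infinity, so infinitely many of them are distinct. This contradicts properness.
\end{proof}

\section{Normal forms}\label{normal}

\begin{lemma}\label{untwist}
Suppose $Y\cong\C^a\times Y'$ and each $\gamma\in\Gamma$ acts by
\[
 (w,y)\mapsto(\chi_1(\gamma)^{-1}w_1,\dots,\chi_a(\gamma)^{-1}w_a,\;y\gamma_u),
\]
where the $\chi_j$ are holomorphic characters of $G$. Then the action is biholomorphically conjugate to $(w,y)\mapsto(w,y\gamma_u)$.
\end{lemma}

\begin{proof}
Each $\chi_j$ is trivial on $S$. So it defines a holomorphic function $f_j$ on $Y$ without zeros, which $\gamma$ multiplies by $\chi_j(\gamma)$. Use the coordinates $f_j(0,y)w_j$.
\end{proof}

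The solvable case is a short step from the results of \cite{OR87} and \cite{OR88}; see also \cite{GO08}.

\begin{proposition}\label{solvable}
If $G$ is solvable and $X$ is K\"ahler, then a finite covering of $X$ is an elementary model.
\end{proposition}

\begin{proof}
Apply Lemma \ref{jordan}. Here $A_\Gamma\subset A$ and $U\subset U_a$. Choose an $A_\Gamma$--invariant complement $\fr w$ of $\fr u$ in $\fr u_a$ that is adapted to the lower central series. Then $(w,u)\mapsto\exp(w)u$ identifies $\fr w\times U$ with $U_a=Y$, and $\gamma$ acts by $(w,u)\mapsto(\Ad(\gamma_s)^{-1}w,u\gamma_u)$.

The weights of $A_\Gamma$ on $\fr w$ extend to characters of $A$, hence of $G_a$. By Lemma \ref{untwist}, $X$ is the product of $\fr w$ with the quotient of $U$ by a lattice in $N$. This quotient is K\"ahler. Now apply Lemmas \ref{cocycle} and \ref{split} with $\fr q=\fr k=\ker(\fr n^\C\to\fr u)$.
\end{proof}

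\begin{proposition}\label{cocompact}
Suppose $\Gamma$ acts properly and cocompactly on $Y$ and preserves a K\"ahler current. Then a subgroup of finite index acts freely, with quotient a compact complex torus.
\end{proposition}

\begin{proof}
The linear group $\Gamma$ is finitely generated, so we may assume it is torsion free. The compact manifold $M=Y/\Gamma$ is covered by $\C^n$. By Theorem \ref{Camp} it has a K\"ahler modification, and $\Gamma$ is virtually Abelian. Since $M$ is aspherical, we may assume $\Gamma\cong\Z^{2n}$.

The Albanese map of $M$ is then a homotopy equivalence, so it has degree one and is bimeromorphic. Its ramification divisor is contracted, and so is homologous to zero in $M$. Pulling back to the K\"ahler modification shows that this divisor is empty. Hence the Albanese map is an isomorphism.
\end{proof}

\begin{proposition}\label{sl2}
Suppose $S=SL(2,\C)$, $X$ is K\"ahler and $d_X\le5$. Then a subgroup of finite index in $\Gamma$ acts properly and freely on $Y$, and the quotient is a model. It has at most one non--elementary block, which is $(F_2)$, $(F_3)$ or $(P)$.
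\end{proposition}

\begin{proof}
By Lemma \ref{solv} we may apply Lemma \ref{jordan}. Put $h:=\dim N$ and $d:=2n-h$. Lemma \ref{dX}(2), applied to the original group, gives $d\le2$. Since $N$ acts freely on $Y_0$, the codimension of $Y_0$ in $Y$ is at most one.

Suppose it is one. Then $\fr u_a=\fr w\oplus\fr u_0$, where $Y_0=\exp\fr u_0$ and $\fr w$ is a one dimensional weight space of $A_\Gamma$. We have $[\fr u_0,\fr w]\subset\fr w$, so this bracket vanishes by nilpotency. Thus $Y=\fr w\times Y_0$, and Lemma \ref{untwist} applies with the character $\det\Ad|_{\fr u_a}$.

In either case we may therefore assume that $Y=\C^a\times Y_0$ with $a\le1$, and that $\Gamma$ acts as a lattice in $N$, trivially on the first factor. The action of $N$ is proper and free. It extends to an algebraic action of the unipotent group $N^\C$, whose orbits are closed. Let $\fr k\subset\fr n^\C$ be the Lie algebra of the kernel of this action. The isotropy algebras of $U$ lie in conjugates of $\fr l$ and consist of nilpotent elements. Hence
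\[
 \dim\fr q_y/\fr k\le1\qquad\text{for all }y\in Y .
\]
Proposition \ref{down} and Lemma \ref{cocycle} provide the cocycles $\sigma_y$. Apply Lemma \ref{split} at a point where $\sigma_y$ is defined. We get $\fr n=\fr n_1\oplus\fr m$ with $\dim\fr q_1\le1$.

\medskip
\emph{Case 1: $N^\C$ is not transitive.}
All orbits have dimension at least $h/2\ge n-1$, and none is open. So $h=2n-2$ and $\fr n^\C=\fr q_y\oplus\bar{\fr q}_y$ for all $y$. Then $\dim\fr n_1\le2$, so $\fr n$ is Abelian and $\sigma_y=\sigma$ is constant.

The subspaces of dimension $h/2$ to which $\sigma$ is adapted form a Siegel space, which is a bounded domain in an affine chart of the Grassmannian. The holomorphic map $y\mapsto\fr q_y$ sends $Y\cong\C^n$ into the closure of this domain, so it is constant. Thus $N$ is a complex vector group acting holomorphically, properly and freely. The quotient is a contractible Riemann surface and a holomorphic image of $\C^n$, so it is $\C$. The principal bundle $Y\to\C$ is trivial, and we obtain a product of blocks $(E_1)$ and $(E_2)$.

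\medskip
\emph{Case 2: $N^\C$ is transitive.}
By Lemma \ref{split} it remains to identify $(\fr n_1,\fr q_1)$. If $\fr q_1=0$, we have a block $(E_3)$. Otherwise $\fr q_1=\C\xi$ and $\dim\fr n_1=d+2\le4$. The vector $\xi$ is not central, because it is not in $\fr k$. We may replace $\xi$ by any multiple of a conjugate under $N_1^\C$. By freeness its real and imaginary parts always remain linearly independent. There are three non--Abelian nilpotent Lie algebras of dimension at most four. Write $\xi=\sum c_je_j$.
\begin{enumerate}
\item \emph{Dimension three, $[e_1,e_2]=e_3$.} Conjugation removes $c_3$. Then $\re\xi$ and $\im\xi$ generate $\fr n_1$, and \eqref{table} shows that we have $(F_2)$.

\item \emph{Dimension four, $[e_1,e_2]=e_3$.} Again we remove $c_3$. If $\re\xi$ and $\im\xi$ do not commute, we have the product of $(F_2)$ with the block $(E_3)$ for $\R$. If they commute, the plane they span contains $e_4$. A multiple of $\xi$ then has imaginary part $e_4$ and non--central real part. This is $(P)$.

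\item \emph{Dimension four, $[e_1,e_2]=e_3$ and $[e_1,e_3]=e_4$.} If $c_1\ne0$, conjugation removes $c_3$ and $c_4$. We may take $\xi=e_1+c_2e_2$ with $c_2\notin\R$. Using $\re\xi$ and $\im\xi$ as new generators gives $(F_3)$.

Suppose $c_1=0$. The cocycle identities for $(e_1,e_2,e_3)$ and $(e_1,e_2,e_4)$ give $\sigma_y(e_2,e_4)=\sigma_y(e_3,e_4)=0$. The number $\kappa:=\sigma_y(e_2,e_3)$ does not depend on $y$. The conjugates of $\xi$ are $c_2e_2+(c_3+\tau c_2)e_3$ modulo $e_4$, with $\tau\in\C$ arbitrary. Since the $\sigma_y$ are adapted, we get
\[
 \kappa\,\im\bigl(\bar c_2c_3+\tau|c_2|^2\bigr)>0
\]
for almost all $\tau\in\C$. This is impossible. \qedhere
\end{enumerate}
\end{proof}

\section{Main theorem}\label{final}

\begin{proof}[Proof of Theorem \ref{B}]
Lemma \ref{modelK} shows that (iii) implies (ii). If (i) or (ii) holds, then $\Gamma$ acts properly on $Y$ and preserves a K\"ahler current. For (i) this is Proposition \ref{down}. For (ii), add up finitely many translates of the K\"ahler form. Assume that one of the two holds.

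\emph{Suppose $S$ is normal.} Then $G=S\times R$, and the projection $\Gamma\to R$ has finite kernel and discrete image. The quotient of $R$ by this image is K\"ahler, by Proposition \ref{up} applied to $R$. By Proposition \ref{solvable} it is finitely covered by an elementary model. In particular $\Gamma$ is finitely generated, hence virtually torsion free. This gives (iii), and Lemma \ref{flat} gives (i).

\emph{Suppose $d_X\le m$.} Then $Y/\Gamma$ is compact by Lemma \ref{dX}(1). Proposition \ref{cocompact} gives (iii) with $M$ a torus, and Lemma \ref{flat} gives (i).

\emph{In the remaining case} $S$ is not normal and $m<d_X\le5$, so $S=SL(2,\C)$. Proposition \ref{up} gives (i), and Proposition \ref{sl2} then gives (iii).

The formula for $d_X$ is Lemma \ref{dX}(2). The three exceptional blocks are realized in Remark \ref{examples}.
\end{proof}

\begin{remark}\label{list}
Up to finite coverings, the K\"ahler manifolds $X=G/\Gamma$ with $d_X\le5$ are as follows.
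\begin{enumerate}
\item $G$ is solvable and $X=\C^a\times(N^\C\times\C^k)/\Lambda$, with $2a+\dim N=d_X$.
\item $S=SL(2,\C)$ and $X$ is a flat principal $S$--bundle over $M$, where:
\begin{enumerate}
\item for $d_X=3$, $M$ is a torus;
\item for $d_X=4$, $M$ is an Abelian Lie group with $d_M=1$, or a model built from $(F_2)$;
\item for $d_X=5$, $M$ is an Abelian Lie group with $d_M=2$, or a model built from $(F_3)$, from $(P)$, or from $(F_2)$ and the block $(E_3)$ for $\R$.
\end{enumerate}
Any number of blocks $(E_1)$ may be added to these models.
\end{enumerate}
If $d_X\le2$, only the first case occurs and $N$ is Abelian. So $X$ is finitely covered by an Abelian complex Lie group. The Remmert--Morimoto decomposition \cite{Mor66} of this group gives the theorem of \cite{Ahm13}.
\end{remark}

\begin{remark}\label{examples}
Every flat principal $S$--bundle over an elementary model occurs. Take $G=S\times\C^a\times N^\C\times\C^k$, and let $\Gamma$ be the graph of the holonomy.

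The group of the block $(F_k)$ acts by affine maps whose linear parts come from the irreducible $k$--dimensional representation of $SL(2,\C)$. So it lies in $G=SL(2,\C)\ltimes\C^k$. Likewise the group of $(P)$ lies in $SL(2,\C)\ltimes(\C^2\oplus\C)$. Blocks of translations are added by means of trivial summands. All these groups have rational structure constants, and so contain lattices $\Gamma$. By Lemma \ref{modelK} and Proposition \ref{up}, every such $G/\Gamma$ is K\"ahler. For $(F_k)$ we get $d_X=k+2$, with $\Gamma$ nilpotent of class $k$. We do not claim the case $k=2$ as new; compare the five dimensional example of K.~Oeljeklaus \cite{Oel92}.
\end{remark}

\chapter{Future Work}\label{future}

The cleanest possible criterion would say that $G/\Gamma$ is K\"ahler exactly when $\Gamma$ acts properly on $Y$ and preserves a K\"ahler \emph{form}. Theorem \ref{B} proves this in three settings. Remark \ref{dense} and Proposition \ref{up} prove it in a fourth, provided no simple factor of $S$ is normal.

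In general Theorem \ref{A} falls short of it in two respects. First, the currents $\Theta_F$ may be singular where the closures of the $S$--orbits degenerate, and we have not been able to remove these singularities. Second, we do not know whether the factor $V$ is needed when some, but not all, simple factors of $S$ are normal. It would also be of interest to extend the criterion to non--discrete isotropy, which is not treated here.

\end{document}
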